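\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q_n}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\te}[1]{\mathrm e^{#1}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{As}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[The longest loop of the disordered pinning model]{Denaturation bubbles: the quenched limit law of the longest loop of the disordered pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n$ be the partition function of the disordered pinning model of size $n$, and let $M_n$ be the length of its longest loop. In the localised phase $M_n/\log n$ is known to converge to $1/\mu$, where $\mu$ is the exponential decay rate of $\EE[1/Z_n]$. We determine the fluctuations of $M_n$. For almost every realisation of the disorder, the numbers of long loops are asymptotically independent Poisson variables with deterministic means, and $M_n$ obeys a discrete Gumbel law with a $\log\log n$ term in the centring. The result holds in the whole localised phase, for every loop exponent and for all integrable IID charges. We also show that every negative moment of $Z_n$ has purely exponential asymptotics, with a rate that is analytic in the order of the moment.
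\end{abstract}

\maketitle

\section{Introduction}

Consider a DNA molecule with base pairs $0,1,\ldots,n$, bound at both ends. In the Poland--Scheraga description its state is the set $\tau=\{0=\tau_0<\tau_1<\cdots<\tau_k=n\}$ of bound pairs. The gaps of $\tau$ are called \emph{loops}, or denaturation bubbles. The state $\tau$ has probability
\begin{equation}\label{eq:model}
\bP_n(\tau)=\frac1{Z_n}\prod_{j=1}^kK(\tau_j-\tau_{j-1})\prod_{j=1}^{k-1}\te{h+\omega_{\tau_j}},
\end{equation}
where the loop weight $K$ is regularly varying of index $-1-\alpha$, $h$ is a binding energy, and the IID \emph{charges} $\omega_i$, with law $\PP$, represent the base sequence. This is the disordered pinning model. It also describes the wetting of a rough wall and a polymer near a defect line; see \cite{Giacomin} for background. The model is \emph{localised} if $Z_n$ grows exponentially. Typical loops are then short, and the length $M_n$ of the longest loop measures how far localisation can fail along the molecule.

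We prove (Theorem~\ref{thm:gumbel} below) that everywhere in the localised phase there are constants $B,\gamma>0$ such that, for $\PP$-almost every $\omega$ and uniformly in $\ell\in\mathbb N$,
\begin{equation}\label{eq:main}
\bP_n(M_n\le\ell)=\exp\Big(-Bn\sum_{k>\ell}K(k)\te{-\mu k}\Big)+O(n^{-\gamma}),
\end{equation}
where $\mu\doteq-\lim_n n^{-1}\log\EE[1/Z_n]$. For example, if $K(n)$ is asymptotic to a multiple of $n^{-1-\alpha}$, then
\[
M_n-\frac{\log n-(1+\alpha)\log\log n}{\mu}
\]
is tight under $\bP_n$, and its subsequential limit laws do not depend on $\omega$.

A loop over a given stretch has probability at most $K(\ell)/Z$, where $\ell$ is the length of the stretch and $Z$ is its partition function. Long loops therefore favour the rare stretches on which $Z$ is unusually small, and \eqref{eq:main} calls for a Cram\'er-type estimate without subexponential corrections. Theorem~\ref{thm:moments} supplies it: for every $q>0$,
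\begin{equation}\label{eq:mom}
\EE[Z_n^{-q}]=A(q)\,\te{-\mu(q)n}\big(1+O(\te{-cn})\big).
\end{equation}
The main difficulty lies in the change of measure with density proportional to $Z_n^{-q}$. It correlates the charges and pushes the system towards the delocalised phase, and one has to show that the system never reaches that phase or its boundary. We do so by a multiscale argument. The remaining steps are a spectral gap for a transfer operator and a Poisson approximation.

The longest loop has been studied to leading order by several authors. The exponent $\mu$ goes back to Albeverio and Zhou \cite{AZ}, who considered a symmetric copolymer. Giacomin and Toninelli \cite[Thm.~2.5]{GT} proved that $M_n/\log n\to1/\mu$ in probability, for a class of models containing \eqref{eq:model} and for charges satisfying a concentration inequality. Giacomin and Zamparo \cite{GZ} obtained this convergence in $\bP_n$-probability for almost every $\omega$, for charges with an exponential moment, and showed that $\mu$ is Lipschitz in $h$. Correlated Gaussian charges are treated in \cite{GLZ}. Gumbel laws are available for models without disorder \cite{KK,BMSM}, where classical renewal theory applies. With disorder, to our knowledge, neither the second term of $M_n$ nor the order or law of its fluctuations was known.

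Section~\ref{sec:main} states the two theorems and Section~\ref{sec:proofs} proves them. The multiscale argument, which establishes Lemma~\ref{lem:strict} of Section~\ref{sec:tilt}, is given in Appendix~\ref{app}.

\section{Negative moments and limit laws}\label{sec:main}

Let $K:\mathbb N\to(0,1]$ satisfy $\sum_nK(n)\le1$ and
\[
K(n)=L(n)\,n^{-1-\alpha},\qquad \alpha\ge0,
\]
with $L$ slowly varying. Let $h\in\mathbb R$ and let $(\omega_i)_{i\in\mathbb Z}$ be IID under $\PP$, with $\EE|\omega_0|<\infty$. Define $\bP_n$ and its normalising constant $Z_n$ by \eqref{eq:model}; the endpoints $0$ and $n$ carry no charge. By Kingman's theorem (see \eqref{eq:super} below), the free energy
\[
F\doteq\lim_{n\to\infty}n^{-1}\log Z_n\in[0,\infty)
\]
exists almost surely and in $L^1$, and is deterministic.

\begin{As}\label{as}\rm
The charge $\omega_0$ is integrable and not almost surely constant, and $F>0$.
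\end{As}

We begin with the negative moments of the partition function.

\begin{Thm}\label{thm:moments}
Let As.~\ref{as} hold. For every $q>0$ there are $\mu(q),A(q),c\in(0,\infty)$ such that \eqref{eq:mom} holds. The function $q\mapsto\mu(q)$ is strictly increasing and real analytic on $(0,\infty)$.
\end{Thm}

Write $\mu\doteq\mu(1)$, and let $N_n(\ell)$ be the number of loops of length $\ell$ in $\tau$, so that $M_n=\max\{\ell:N_n(\ell)>0\}$.

\begin{Thm}\label{thm:gumbel}
Let As.~\ref{as} hold. There are constants $B\in(0,\infty)$ and $\gamma\in(0,1)$ with the following property. For $\PP$-almost every $\omega$ and all sufficiently large $n$, the law under $\bP_n$ of
\[
\big(N_n(\ell):\ \ell\ge(1-\gamma)\mu^{-1}\log n\big)
\]
is within total variation distance $n^{-\gamma}$ of the law of independent Poisson variables with means
\[
\lambda_n(\ell)\doteq Bn\,K(\ell)\,\te{-\mu\ell}.
\]
In particular, \eqref{eq:main} holds almost surely, uniformly in $\ell\in\mathbb N$.
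\end{Thm}

\noindent{\bf Remarks.} (i) We have $\sum_{k>\ell}K(k)\te{-\mu k}\sim K(\ell)\te{-\mu\ell}/(\te{\mu}-1)$ as $\ell\to\infty$. Hence \eqref{eq:main} yields, almost surely,
\[
\sup_{\ell\in\mathbb N}\Big|\bP_n(M_n\le\ell)-\exp\big(-\te{-\mu(\ell-t_n)}\big)\Big|\longrightarrow0,
\]
where
\[
t_n\doteq\frac1\mu\Big(\log n-(1+\alpha)\log\log n+\log L(\log n)+\log\frac{B\mu^{1+\alpha}}{\te{\mu}-1}\Big).
\]
Since $M_n$ is an integer, the limit law of $M_n-t_n$ along a subsequence depends on the limit of $t_n$ modulo $1$. Theorem~\ref{thm:gumbel} also gives the joint asymptotic law of any fixed number of longest loops.

\noindent(ii) The constant $B$ is identified in Lemma~\ref{lem:intensity} through the disorder-averaged probability of a given long loop.

\noindent(iii) If the charges are Gaussian, $\mu$ is also real analytic in $h$ throughout the localised phase. This is shown at the end of Section~\ref{sec:pf1}.

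\noindent(iv) The theorems concern the pinning model \eqref{eq:model}. The additional copolymer interaction allowed in \cite{GT} is not treated here.

\section{Proofs}\label{sec:proofs}

\subsection{Setting}
From now on As.~\ref{as} is in force. Intervals of sites are intervals of integers. The letters $c,C$ denote positive constants that may change from line to line and may depend on $K$, $h$, $q$ and the law of $\omega_0$. By regular variation \cite[Thms.~1.5.2, 1.5.3]{BGT} and $0<K\le1$, there is $\kappa\ge1$ such that, for all $m,k\ge1$,
\begin{equation}\label{eq:K}
K(m)\ge\kappa^{-1}m^{-2-\alpha},\qquad K(m+k)\le\kappa K(m),\qquad K(m)K(k)\le\kappa K(m+k).
\end{equation}

Put $w_i\doteq\te{h+\omega_i}$. A configuration on $[a,b]$ is a subset $\tau$ containing $a$ and $b$. Its weight $W(\tau)$ is the product of $K$ over the lengths of its gaps and of $w_i$ over $i\in\tau\cap(a,b)$. Let $Z_{a,b}$ be the total weight and let $\bP_{a,b}\doteq W/Z_{a,b}$, with expectation $\bE_{a,b}$. We omit the subscript $a$ when $a=0$. For $a<s<b$,
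\begin{equation}\label{eq:super}
Z_{a,b}\ge K(b-a),\qquad Z_{a,b}\ge Z_{a,s}w_sZ_{s,b},\qquad Z_{a,b}\ge\kappa^{-1}Z_{a,s}Z_{s,b}.
\end{equation}
The last bound holds already for the total weight of the configurations avoiding $s$: join a configuration on $[a,s]$ to one on $[s,b]$, delete $s$ and use \eqref{eq:K}.

Given that some specified sites belong to $\tau$, the pieces of $\tau$ between them are independent, with laws of the form $\bP_{s,t}$. Define
\[
\cE_{j,\ell}\doteq\big\{\tau\cap[j,j+\ell]=\{j,j+\ell\}\big\},\qquad V_{j,\ell}\doteq K(\ell)/Z_{j,j+\ell}.
\]
This Markov property gives
\begin{equation}\label{eq:V}
\bP_{a,b}(\cE_{j,\ell})\le V_{j,\ell},\qquad
\bP_{a,b}(\cE_{j,\ell}\cap\cE_{j',\ell'})\le V_{j,\ell}V_{j',\ell'}\quad\text{if }j'\ge j+\ell.
\end{equation}

For $q\ge0$ let $a_n=a_n(q)\doteq\EE[Z_n^{-q}]$. By \eqref{eq:super}, the sequence $\kappa^qa_n$ is finite and submultiplicative, so
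\[
\mu(q)\doteq-\lim_n n^{-1}\log a_n=-\inf_n n^{-1}\log(\kappa^qa_n)
\]
exists. Clearly $\mu(0)=0$. Jensen's inequality gives $\mu(q)\le qF$, and $Z_n\ge K(n)$ shows that $\mu(\cdot)$ is non-decreasing. Since $F>0$, for some $n$ the variable $\log(Z_n/\kappa)$ has positive mean. It is bounded below, so $\kappa^qa_n<1$ for all small $q>0$. Thus $\mu(q)>0$ for every $q>0$.

\subsection{Localisation in the tilted environment}\label{sec:tilt}
Fix $q\ge0$ and define a probability measure by $\mathrm d\QQ_n\doteq a_n^{-1}Z_n^{-q}\,\mathrm d\PP$. For $0<i<n$ write
\begin{equation}\label{eq:zeta}
Z_n=Z_n^{(i)}(1+\zeta_iw_i),
\end{equation}
where $Z_n^{(i)}$ is the weight of the configurations avoiding $i$. Neither $Z_n^{(i)}$ nor $\zeta_i$ depends on $w_i$, and $0<\zeta_i\le\kappa$ by the comment after \eqref{eq:super}. Under $\QQ_n$, the conditional law of $w_i$ given all other weights has density $g_{\zeta_i}$ with respect to its law under $\PP$, where
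\begin{equation}\label{eq:g}
g_\zeta(w)\doteq\frac{(1+\zeta w)^{-q}}{\EE[(1+\zeta w_0)^{-q}]},\qquad
(1+\kappa w)^{-q}\le g_\zeta(w)\le C\quad(0\le\zeta\le\kappa).
\end{equation}

The following lemma expresses that the tilted system remains strictly localised. It is proved in Appendix~\ref{app}, using only the facts collected so far.

\begin{Lemma}\label{lem:strict}
The function $q\mapsto\mu(q)$ is strictly increasing on $[0,\infty)$.
\end{Lemma}

As in \cite{GT}, we control dependence through the probability that two independent copies of $\tau$ in the same environment fail to meet,
\[
\chi_{a,b}\doteq\bP_{a,b}^{\otimes2}\big(\tau\cap\tau'=\{a,b\}\big).
\]
For $q=0$, and under stronger assumptions on the charges, bounds of the following kind appear in \cite{GT,GZ}.

\begin{Lemma}\label{lem:meet}
For every $q\ge0$ we have $\EQ[\chi_{0,n}]\le C\te{-cn}$.
\end{Lemma}

\begin{proof}
Let $\delta\doteq\mu(q+1)-\mu(q)$, which is positive by Lemma~\ref{lem:strict}. Then $\EQ[1/Z_n]=\te{-\delta n+o(n)}$. Consider pairs with $\tau\cap\tau'=\{0,n\}$. Call $b\in(\tau\cup\tau')\cap(0,n)$ a \emph{switch} if its predecessor $a$ in $\tau\cup\tau'$ is non-zero and belongs to the other copy. Call $b-a$ the length of the switch.

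A gap of $\tau\cup\tau'$ that does not end at a switch is a gap of $\tau$ or of $\tau'$. Choose $C_*\ge1$ with $1/K(k)\le C_*\te{\delta k/4}$ for all $k$. As $K\le1$, a pair with $s$ switches satisfies
\[
W(\tau)W(\tau')\le C_*^s\,\te{\delta n/4}\,W(\tau\cup\tau').
\]
The union and the set of switches determine the pair up to order. Fix $\varepsilon\in(0,1)$ so small that $\sum_{s\le3\varepsilon n}\binom nsC_*^s\le\te{\delta n/4}$ for all $n$. The pairs with at most $3\varepsilon n$ switches then contribute at most $2\te{\delta n/2}/Z_n$ to $\chi_{0,n}$.

By \eqref{eq:g}, for any $S\subset(0,n)$ the $\QQ_n$-probability that $w_i<\eta$ for all $i\in S$ is at most $(C\,\PP(w_0<\eta))^{|S|}$. We may therefore fix $\eta>0$ such that, outside an event of $\QQ_n$-probability at most $\te{-n}$, fewer than $\varepsilon n$ sites of $(0,n)$ have $w_i<\eta$. In such an environment, a pair with more than $3\varepsilon n$ switches has at least $\varepsilon n$ switches $b$ of length at most $1/\varepsilon$ with $w_b\ge\eta$.

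Take any subset $S$ of these switches and insert each $b\in S$, from left to right, into the copy that does not contain it. If $a$ and $t$ are the neighbours of $b$ in that copy, then $b-a$ is the length of the switch, and the weight is multiplied by
\[
w_b\frac{K(b-a)K(t-b)}{K(t-a)}\ge\frac\eta\kappa\min_{k\le1/\varepsilon}K(k)\doteq c_*.
\]
The new pair determines $(\tau,\tau',S)$. Indeed, $S$ is its intersection in $(0,n)$, and the original owners of the points of $S$ are recovered from left to right, each being opposite to the original owner of its predecessor. Summing over $S$ and over pairs, we see that the pairs with more than $3\varepsilon n$ switches have total weight at most $(1+c_*)^{-\varepsilon n}Z_n^2$. Altogether,
\[
\EQ[\chi_{0,n}]\le2\te{\delta n/2}\,\EQ[1/Z_n]+\te{-n}+(1+c_*)^{-\varepsilon n}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:moments} and~\ref{thm:gumbel}}

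\subsubsection{Proof of Theorem~\ref{thm:moments}}\label{sec:pf1}
We follow the transfer operator method for moments of random matrix products (see e.g.\ \cite{GLP}). Here the matrices are infinite, and Lemma~\ref{lem:meet} provides the contraction. Fix $q>0$.

For $m\ge0$ let $e^m\doteq(K(m+k)/K(m+1))_{k\ge1}$, and let $\cX$ be the closed convex hull of these sequences in the product topology. By \eqref{eq:K}, every $x\in\cX$ satisfies
\begin{equation}\label{eq:X}
x_1=1,\qquad\kappa^{-2}K(k)\le x_k\le\kappa.
\end{equation}
Hence $\cX$ is compact for the metric $d(x,y)\doteq\sup_k|x_k-y_k|/k$. For $w>0$ set
\[
(\Theta_wx)_k\doteq x_{k+1}+wx_1K(k),\qquad T_wx\doteq\Theta_wx/(\Theta_wx)_1.
\]
Since $\Theta_we^m$ is a positive combination of $e^{m+1}$ and $e^0$, the continuous map $T_w$ sends $\cX$ into itself. On the space of complex Lipschitz functions on $\cX$, with norm $\|f\|\doteq\|f\|_\infty+\operatorname{Lip}(f)$, define
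\[
\cL f(x)\doteq\EE\big[(\Theta_{w_0}x)_1^{-q}f(T_{w_0}x)\big].
\]

By induction, $(\Theta_{w_{n-1}}\cdots\Theta_{w_1}x)_k$ is the total weight of the configurations on $[0,n-1+k]$ whose interior points lie in $(0,n)$, when the factor $K(\tau_1)$ of the first gap is replaced by $x_{\tau_1}$. For $k=1$ denote this weight by $Z_n^x$, and the corresponding law on configurations on $[0,n]$ by $\bP_n^x$. With $x^{(n)}\doteq T_{w_{n-1}}\cdots T_{w_1}x$ we have
\begin{equation}\label{eq:iter}
\cL^{n-1}f(x)=\EE\big[(Z_n^x)^{-q}f(x^{(n)})\big],\qquad\cL^{n-1}1(e^0)=K(1)^qa_n.
\end{equation}
By \eqref{eq:K} and \eqref{eq:X}, $Z_n^x\ge\kappa^{-2}Z_n$ and $\bP^x_n\le Cn^C\bP_n$.

We claim that, for $x,y\in\cX$,
\begin{equation}\label{eq:contr}
|\log Z_n^x-\log Z_n^y|\le Cn^Cd(x,y),\qquad d(x^{(n)},y^{(n)})\le Cn^C\chi_{0,n}\,d(x,y).
\end{equation}
Put $z=x+t(y-x)$ for $t\in[0,1]$. The variable $u\doteq\partial_t\log z_{\tau_1}$ satisfies $|u|\le Cn^Cd(x,y)$, and $\partial_t\log Z_n^z=\bE_n^z[u]$. This gives the first bound.

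For the second, let $\sigma$ be the last point of $\tau$ before $n$. Then $z_k^{(n)}=\bE_n^z[G_k]$, where $G_k=K(n-1+k-\sigma)/K(n-\sigma)$ if $\sigma>0$ and $G_k=z_{n-1+k}/z_n$ if $\sigma=0$. In both cases $0\le G_k\le Cn^C$. Differentiation gives
\[
\partial_tz_k^{(n)}=\operatorname{Cov}_{\bP_n^z}(G_k,u)+\bP_n^z(\sigma=0)\,\partial_t(z_{n-1+k}/z_n).
\]
The covariance is half the mean of $(G_k(\tau)-G_k(\tau'))(u(\tau)-u(\tau'))$ for two independent copies. If the copies meet in $(0,n)$, exchange their parts after the first such meeting. This measure-preserving involution changes the sign of the product, so only pairs that do not meet contribute. Their probability is at most $Cn^C\chi_{0,n}$. The same bound holds for $\bP_n^z(\sigma=0)$, because $\sigma=0$ excludes a meeting. Finally, $|\partial_t(z_{n-1+k}/z_n)|\le Ckn^Cd(x,y)$. Dividing by $k$ and integrating over $t$ proves \eqref{eq:contr}.

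Let $r\doteq\te{-\mu(q)}$. Lemma~\ref{lem:meet}, \eqref{eq:iter} and \eqref{eq:contr} yield
\begin{gather}
\|\cL^{n-1}f\|\le Cn^Ca_n\big(\te{-cn}\|f\|+\|f\|_\infty\big),\label{eq:DF}\\
r^{-n}\,\EE\big[(Z_n^y)^{-q}d(x^{(n)},y^{(n)})\big]\longrightarrow0\qquad(x,y\in\cX).\label{eq:forget}
\end{gather}
By \eqref{eq:iter} and \eqref{eq:DF}, $\cL$ is bounded and has spectral radius $r$. Hennion's theorem \cite{Hennion} states that, if the $\|\cdot\|$-unit ball is totally bounded for $\|\cdot\|_\infty$ and $\|\cL^nf\|\le r_n\|f\|+R_n\|f\|_\infty$, then the essential spectral radius is at most $\liminf r_n^{1/n}$. It applies by the Arzel\`a--Ascoli theorem, so the essential spectral radius of $\cL$ is less than $r$.

The series $\sum_nz^n\cL^n1(e^0)$ has positive coefficients and radius of convergence $1/r$. By Pringsheim's theorem it is singular at $1/r$. Thus $r$ lies in the spectrum and is a pole of the resolvent, of order $k$ say. The operator $\Pi\doteq\lim_{s\downarrow r}(s-r)^k(s-\cL)^{-1}$ is non-zero and positive. Hence $\varphi\doteq\Pi1$ is non-negative and non-zero, and $\cL\varphi=r\varphi$. If $\varphi(x)=0$ for some $x$, then $\varphi(x^{(n)})=0$ almost surely, and \eqref{eq:forget} gives, for every $y$,
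\[
\varphi(y)=r^{1-n}\,\EE\big[(Z_n^y)^{-q}\big(\varphi(y^{(n)})-\varphi(x^{(n)})\big)\big]\longrightarrow0.
\]
This is impossible. So $\min\varphi>0$, and $\mathcal Pf\doteq\cL(\varphi f)/(r\varphi)$ is a Markov operator.

Suppose that $\mathcal Pf=zf$, with $|z|=1$ and $f\ne0$ Lipschitz. If $x$ maximises $|f|$, then $f(x^{(n)})=z^{n-1}f(x)$ almost surely. For every $y$,
\begin{align*}
|f(y)-f(x)|&=|\mathcal P^{n-1}f(y)-z^{n-1}f(x)|\\
&\le Cr^{-n}\,\EE\big[(Z_n^y)^{-q}|f(y^{(n)})-f(x^{(n)})|\big]\longrightarrow0.
\end{align*}
So $f$ is constant and $z=1$. There is no non-trivial Jordan block at $1$, since $\mathcal P$ is a contraction for $\|\cdot\|_\infty$. Therefore $r$ is a simple eigenvalue of $\cL$, and the rest of the spectrum lies in a smaller disc. Consequently
\begin{equation}\label{eq:gap}
\|r^{-n}\cL^nf-\nu(f)\varphi\|\le C\te{-cn}\|f\|
\end{equation}
for a linear functional $\nu$. This functional is positive and $\nu(\varphi)=1$, so $\nu(1)>0$. Together with \eqref{eq:iter}, this proves \eqref{eq:mom} with $A(q)=K(1)^{-q}r^{-1}\varphi(e^0)\nu(1)$.

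Strict monotonicity is Lemma~\ref{lem:strict}. For analyticity, note that $T_w$ is Lipschitz uniformly in $w$, by \eqref{eq:contr} with $n=2$. Also, the functions $x\mapsto(x_2+wK(1))^{-z}$ are bounded in $\|\cdot\|$, uniformly in $w>0$ and in complex $z$ with $|z-q|\le q/2$. By Cauchy's estimates, $\cL$ is analytic in $q$ in operator norm. A simple isolated eigenvalue of an analytic family is analytic \cite[Ch.~VII, \S1]{Kato}, and here it remains dominant under small perturbations. Hence $\te{-\mu(q)}$ is analytic in $q$.\hfill$\square$

\smallskip
For Gaussian charges, a change of $h$ amounts to inserting into the expectation defining $\cL$ a likelihood ratio that is an entire $L^1(\PP)$-valued function of that change. The last paragraph therefore also proves Remark~(iii).

\subsubsection{Proof of Theorem~\ref{thm:gumbel}}
We first show that the probability of a given loop is almost a local function of the charges. We then compute its mean.

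\begin{Lemma}\label{lem:local}
Let $R,\ell\ge1$, $u=j-R$ and $v=j+\ell+R$. Uniformly in $j$, $\ell$, $a\le u$ and $b\ge v$,
\[
\EE\,\bE_{a,b}\Big|\bP_{a,b}\big(\cE_{j,\ell}\,\big|\,\tau\setminus(u,v)\big)-\bP_{u,v}(\cE_{j,\ell})\Big|\le C\te{-cR}.
\]
\end{Lemma}

\begin{proof}
Let $\tau\sim\bP_{a,b}$ and $\tau'\sim\bP_{u,v}$ be independent. If they meet both in $(u,j)$ and in $(j+\ell,v)$, exchange their parts between the first and last meetings in $(u,v)$. This involution preserves the measure and $\tau\setminus(u,v)$, and it exchanges the two indicators of $\cE_{j,\ell}$. It is thus enough to bound the mean probability of not meeting in $(u,j)$. The other interval is symmetric.

Condition either copy on its points outside $(u,j)$, and let $s\le u$ and $t\ge j$ be the nearest of them. For $S\subset(u,j)$, consider the ratio
\[
\frac{W(S\cup\{s,t\})}{K(u-s+1)K(t-j+1)\,W(S\cup\{u,j\})}.
\]
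If $S\ne\emptyset$, it lies in $[\kappa^{-4},CR^C]$, by \eqref{eq:X} applied to $e^{u-s}$ and $e^{t-j}$. If $S=\emptyset$, it is at least $\kappa^{-3}$, by \eqref{eq:K}. So the trace of either copy on $(u,j)$ equals a given non-empty $S$ with probability at most $CR^C\,\bP_{u,j}(S\cup\{u,j\})$. An empty trace requires a loop covering $[u,j]$. By \eqref{eq:V}, the probability of not meeting is at most
\[
CR^C\chi_{u,j}+2\sum_{s\le u,\ t\ge j}V_{s,t-s}.
\]
The first term has mean at most $C\te{-cR}$, by Lemma~\ref{lem:meet} with $q=0$. The second has mean at most $2\sum_{k\ge R}k\,a_k(1)\le C\te{-cR}$.
\end{proof}

\begin{Lemma}\label{lem:intensity}
Let $\pi_{j,\ell}\doteq\bP_{j-\ell^2,\,j+\ell+\ell^2}(\cE_{j,\ell})$. There are $B,c_0\in(0,\infty)$ such that
\[
\EE[\pi_{0,\ell}]=BK(\ell)\te{-\mu\ell}\big(1+O(\te{-c_0\ell})\big).
\]
\end{Lemma}

\begin{proof}
We use the notation of Section~\ref{sec:pf1} with $q=1$, and work on $[-R,\ell+R]$ with $R\ge1$. Set $z_s\doteq Z_{-R,s}w_s$ for $-R<s\le0$ and $z_{-R}\doteq1$. Set $y_t\doteq w_tZ_{t,\ell+R}$ for $\ell\le t<\ell+R$ and $y_{\ell+R}\doteq1$. Let
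\[
\hat x_k\doteq\sum_{s=-R}^0z_sK(k-s),\qquad x\doteq\hat x/\hat x_1\in\cX,\qquad\theta_R\doteq z_0/\hat x_1\le1/K(1).
\]
Decomposing at the last point of $\tau$ in $[-R,0]$ and the first in $[\ell,\ell+R]$ gives
\[
Z_{-R,\ell+R}=\hat x_1Z_\ell^x\sum_{k=1}^{R+1}x_k^{(\ell)}y_{\ell+k-1}.
\]
The event $\cE_{0,\ell}$ has weight $z_0K(\ell)y_\ell$. For deterministic $x'\in\cX$ put
\[
f_R(x')\doteq\EE\Big[\Big(\sum_{k=1}^{R+1}x'_k\,y_{\ell+k-1}/y_\ell\Big)^{-1}\Big].
\]
This function does not depend on $\ell$. By \eqref{eq:K} and \eqref{eq:X}, $0<f_R\le1$ and $\|f_R\|\le CR^C$. The charges in $(-\infty,0]$, in $(0,\ell)$ and in $[\ell,\infty)$ are independent, so \eqref{eq:gap} gives
\begin{equation}\label{eq:BR}
\begin{split}
\EE\big[\bP_{-R,\ell+R}(\cE_{0,\ell})\big]&=K(\ell)\,\EE\big[\theta_R\,\cL^{\ell-1}f_R(x)\big]\\
&=K(\ell)\te{-\mu\ell}\big(B_R+O(R^C\te{-c\ell})\big),
\end{split}
\end{equation}
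where $B_R\doteq\te{\mu}\,\EE[\theta_R\varphi(x)]\,\nu(f_R)$.

By \eqref{eq:super},
\[
\frac1{\theta_R}\le1+\sum_{s<0}\frac1{w_0Z_{s,0}},\qquad
\sum_{t=\ell}^{\ell+R}\frac{y_t}{y_\ell}\le1+\sum_{t>\ell}\frac1{w_\ell Z_{\ell,t}}.
\]
The right-hand sides do not depend on $R$, and they are almost surely finite because $\sum_na_n(1)<\infty$. Hence $\EE[\theta_R]$ and $\min f_R$ are bounded away from zero, and $\inf_RB_R>0$.

By Lemma~\ref{lem:local}, the left-hand sides of \eqref{eq:BR} for $R=\ell^2$ and $R=(\ell+1)^2$ differ by at most $C\te{-c\ell^2}$. It follows that $|B_{(\ell+1)^2}-B_{\ell^2}|\le C\te{-c\ell}$. So $B_{\ell^2}$ converges exponentially fast to some $B\in(0,\infty)$, and \eqref{eq:BR} with $R=\ell^2$ proves the lemma.
\end{proof}

We shall use the Chen--Stein bound of \cite[Thm.~2]{AGG}. Let $(X_i)$ be finitely many indicators with means $p_i>0$, and let $\mathcal N_i\ni i$ be sets of indices. The total variation distance between the law of $(X_i)$ and that of independent Poisson variables with means $p_i$ is at most $4(b_1+b_2+b_3)$, where
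\begin{gather*}
b_1=\sum_i\sum_{k\in\mathcal N_i}p_ip_k,\qquad b_2=\sum_i\sum_{k\in\mathcal N_i\setminus\{i\}}E[X_iX_k],\\
b_3=\sum_iE\big|E[X_i-p_i\mid X_k,\ k\notin\mathcal N_i]\big|.
\end{gather*}

Let $\gamma\in(0,1/2)$, to be fixed below. Let $m$ be a large power of two. We treat all $n\in(m/2,m]$ at once. Put
\[
\ell_-\doteq\lceil(1-\gamma)\mu^{-1}\log(m/2)\rceil,\qquad\ell_+\doteq\lceil3\mu^{-1}\log m\rceil,\qquad S\doteq\ell_+^2+\ell_+,
\]
and $\Gamma_n\doteq\{(j,\ell):S\le j\le n-S,\ \ell_-\le\ell\le\ell_+\}$. The symbol $\lesssim$ denotes inequality up to a factor $C(\log m)^C$. By Lemma~\ref{lem:strict} there is $\beta\in(0,1]$ with $\mu(2)\ge(1+\beta)\mu$. Theorem~\ref{thm:moments} then gives, for $\ell\ge\ell_-$,
\begin{equation}\label{eq:VV}
\EE[V_{j,\ell}]\le C\te{-\mu\ell}\le Cm^{\gamma-1},\qquad\EE[V_{j,\ell}^2]\le Cm^{-1-\beta+2\gamma}.
\end{equation}
In particular, $\Sigma\doteq\sum_{j=0}^m\sum_{\ell=\ell_-}^{\ell_+}V_{j,\ell}^2$ has mean $\lesssim m^{2\gamma-\beta}$.

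\emph{Discarded loops.} By \eqref{eq:V}, the $\bP_n$-probability that $\cE_{j,\ell}$ occurs for some $(j,\ell)\notin\Gamma_n$ with $\ell\ge\ell_-$ is at most
\[
\sum_{j=0}^m\sum_{\ell>\ell_+}V_{j,\ell}+2S\ell_+\sqrt\Sigma.
\]
This bound does not depend on $n$ and has mean $\lesssim m^{-2}+m^{\gamma-\beta/2}$. Also $\sum_{\ell>\ell_+}\lambda_n(\ell)\le Cm^{-2}$.

\emph{Poisson approximation.} Apply the Chen--Stein bound under $\bP_n$ to the events $\cE_{j,\ell}$, $(j,\ell)\in\Gamma_n$. Declare $(j,\ell)$ and $(j',\ell')$ neighbours if $|j-j'|\le2S$. Then $b_1\lesssim\Sigma$.

Distinct overlapping loops cannot occur together. For non-overlapping loops, the two factors in \eqref{eq:V} are independent under $\PP$. Summing over the neighbouring pairs in $\Gamma_m\supset\Gamma_n$ gives $\EE[\max_nb_2]\lesssim m^{2\gamma-1}$.

Next let
\[
\varepsilon_n\doteq\sum_{(j,\ell)\in\Gamma_n}\bE_n\Big|\bP_n\big(\cE_{j,\ell}\,\big|\,\tau\setminus(j-\ell^2,j+\ell+\ell^2)\big)-\pi_{j,\ell}\Big|.
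\]
The conditioning determines all events that are not neighbours of $(j,\ell)$. Hence $b_3\le2\varepsilon_n$. Moreover $\sum_{\Gamma_n}|\bP_n(\cE_{j,\ell})-\pi_{j,\ell}|\le\varepsilon_n$. By Lemma~\ref{lem:local},
\[
\EE\Big[\sum_{m/2<n\le m}\varepsilon_n\Big]\lesssim m^2\te{-c\ell_-^2}\lesssim m^{-1}.
\]

\emph{The means.} Fix $\ell\in[\ell_-,\ell_+]$. The variables $\pi_{j,\ell}\le V_{j,\ell}$ are IID as $j$ runs through a residue class modulo $2S$. Doob's $L^2$ inequality on each class and \eqref{eq:VV} give
\[
\EE\max_{m/2<n\le m}\Big|\sum_{j=S}^{n-S}\big(\pi_{j,\ell}-\EE[\pi_{0,\ell}]\big)\Big|\lesssim m^{\gamma-\beta/2}.
\]
By Lemma~\ref{lem:intensity},
\[
\big|(n-2S+1)\EE[\pi_{0,\ell}]-\lambda_n(\ell)\big|\lesssim m^{\gamma-1}+m^{\gamma-c_0/(2\mu)}.
\]

The total variation distance between two families of independent Poisson variables is at most the $\ell^1$ distance between their means. Let $\Xi_m$ be the maximum, over $n\in(m/2,m]$, of the distance between the $\bP_n$-law of $(N_n(\ell))_{\ell\ge\ell_-}$ and the law of independent Poisson variables with means $\lambda_n(\ell)$. Take $\gamma\doteq\frac18\min\{\beta,c_0/\mu\}$. All the error exponents above are then at most $-3\gamma$, so $\EE[\Xi_m]\lesssim m^{-3\gamma}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\Xi_m\le m^{-\gamma}$ for all large powers of two $m$. This proves the Poisson approximation.

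Finally, let $\ell_n\doteq\lceil(1-\gamma)\mu^{-1}\log n\rceil$. For $\ell\ge\ell_n$, formula \eqref{eq:main} is immediate. For $\ell<\ell_n$ it follows by monotonicity, because $\lambda_n(\ell_n+1)=n^{\gamma+o(1)}$ makes both distribution functions $O(n^{-\gamma})$ at $\ell_n$.\hfill$\square$

\appendix
\section{Proof of Lemma~\ref{lem:strict}}\label{app}

If $\mu(\cdot)$ had a flat piece, the tilted system would combine zero free energy with a positive density of contacts, as at a first-order transition. For independent disorder, such behaviour is excluded by rounding arguments \cite{AW,GTs}. Under $\QQ_n$ the charges are dependent, and we rely instead on the single-site bounds \eqref{eq:g}. A telescoping argument in the spirit of Dekking and Host \cite{DH} shows that certain partition functions of nearby blocks are comparable on a positive fraction of all scales. Resampling single charges shows that this is impossible.

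\begin{proof}
Suppose that $\mu(q')=\mu(q)$ for some $0\le q'<q$, and let $\QQ_n$ be the tilted measure with parameter $q$. By Jensen's inequality,
\[
(q-q')\,\EQ[\log Z_n]\le\log\EQ[Z_n^{q-q'}]=\log\frac{a_n(q')}{a_n(q)}=o(n).
\]
As $Z_n\ge K(n)$, it follows that
\begin{equation}\label{eq:flat}
\EQ[\log Z_n]=o(n).
\end{equation}

\emph{Step 1: the contact density is positive.} By \eqref{eq:flat}, the relative entropy of $\QQ_n$ with respect to $\PP$ is
\[
-\log a_n-q\,\EQ[\log Z_n]=\mu(q)n+o(n).
\]
Relative entropy with respect to a product measure is at most the sum, over coordinates, of the mean relative entropy of that coordinate given all the others. This is the tensorisation inequality \cite[Ch.~4]{BLM}. By \eqref{eq:g},
\[
\mu(q)n+o(n)\le\sum_{0<i<n}\EQ[\log g_{\zeta_i}(w_i)]\le\sum_{0<i<n}\EQ[\psi(\zeta_i)],
\]
where $\psi(\zeta)\doteq-\log\EE[(1+\zeta w_0)^{-q}]$. The function $\psi$ is bounded on $[0,\kappa]$ and tends to $0$ at $0$. Since $\mu(q)>0$, there is $\zeta_*>0$ with $\sum_i\QQ_n(\zeta_i\ge\zeta_*)\ge cn$ for large $n$. By \eqref{eq:zeta}, $\bP_n(i\in\tau)=\zeta_iw_i/(1+\zeta_iw_i)$. The lower bound in \eqref{eq:g} now gives $\rho\in(0,1/3)$ such that, for large $n$,
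\begin{equation}\label{eq:density}
\EQ\bE_n|\tau\cap(0,n)|\ge3\rho n.
\end{equation}

\emph{Step 2: dense points.} Call $b\ge1$ \emph{dense} in $\tau$ if $|\tau\cap(b-m,b]|\ge\rho m$ for all $1\le m\le b$. A dense point belongs to $\tau$. We count dense points as in Pliss's lemma. The function $k\mapsto|\tau\cap(0,k]|-\rho k$ starts at $0$ and has increments at most $1$, and its strict ascending ladder epochs are dense. Hence $(0,n)$ contains at least $|\tau\cap(0,n)|-\rho n$ dense points.

Let $Y_b\in(0,Z_b]$ be the total weight of the configurations on $[0,b]$ in which $b$ is dense, and put
\[
G\doteq\{b\in(0,n):Y_b\ge\rho Z_b\}.
\]
By the Markov property, $\bP_n(b\text{ is dense})\le Y_b/Z_b\le\rho+\mathbf 1_G(b)$. With \eqref{eq:density}, this gives
\begin{equation}\label{eq:G}
\EQ|G|\ge\rho n.
\end{equation}

\emph{Step 3: comparable blocks.} Fix an integer $J\ge512/\rho^3$. In the rest of the proof, constants do not depend on $J$ or $n$, and $o(1)$ refers to $n\to\infty$ with $J$ fixed. Let $N\doteq4^J\lfloor(n-1)/4^J\rfloor$. For $0\le j\le J$ let $\cI_j$ be the partition of $[1,N]$ into consecutive blocks of length $4^j$. The quarters of a block $I$ are denoted, from left to right, by $I^1,\ldots,I^4$.

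Write $\langle\cdot\rangle$ for the expectation when $\omega$ has law $\QQ_n$ and, independently, $j$ is uniform on $\{1,\ldots,J\}$ and $I$ is uniform in $\cI_j$. For a function $f$ on $[1,N]$, possibly depending on $\omega$, let $f(I)$ be its average over $I$, and put
\[
v_f(I)\doteq\frac14\sum_{k=1}^4\big(f(I^k)-f(I)\big)^2.
\]
Orthogonality of martingale differences gives $\sum_{j=1}^J\sum_{I\in\cI_j}|I|\,v_f(I)\le\sum_if_i^2$. Therefore
\begin{equation}\label{eq:bessel}
\langle v_f(I)\rangle\le1/J\qquad\text{whenever }|f|\le1.
\end{equation}

Let $\phi\doteq\mathbf 1_G$, and define
\[
U(I)\doteq\log\sum_{b\in I}Y_b,\qquad\Delta(I)\doteq\frac14\sum_{k=1}^4\phi(I^k)\big(U(I)-U(I^k)\big).
\]
Every summand of $\Delta(I)$ is non-negative. Telescoping along the blocks that contain a given point of $G$ yields
\begin{equation}\label{eq:tele}
\sum_{j=1}^J\sum_{I\in\cI_j}|I|\,\Delta(I)=\sum_{I\in\cI_J}\sum_{b\in G\cap I}\big(U(I)-\log Y_b\big).
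\end{equation}

Put $H_b\doteq\log Z_b$. By \eqref{eq:K} and \eqref{eq:super}, $H_b\ge H_a-CJ$ whenever $1\le a\le b\le a+4^J$. For a block $I=[a,a+4^J)\in\cI_J$ it follows that
\[
0\le\log(4^J/\rho)+\max_IH-\min_IH\le H_{a+4^J}-H_a+C_1J
\]
for some constant $C_1$. The middle expression bounds $U(I)-\log Y_b$ for every $b\in G\cap I$. So \eqref{eq:tele} is at most $4^J(H_{N+1}-H_1)+C_1JN$. Since $H_{N+1}\le H_n+CJ$, dividing by $JN$ and using \eqref{eq:flat} gives
\[
\langle\Delta(I)\rangle\le C_1+o(1).
\]

By \eqref{eq:G}, $\langle\phi(I)\rangle\ge\rho-o(1)$, so $\phi(I)\ge\rho/2$ with probability at least $\rho/2-o(1)$. By \eqref{eq:bessel} and the choice of $J$, the event $v_\phi(I)>\rho^2/64$ has probability at most $\rho/8$. The event $\Delta(I)>8C_1/\rho$ has probability at most $\rho/8+o(1)$. When the first of these three events occurs and the other two do not, all four quarters have $\phi(I^k)\ge\rho/4$. In that case
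\[
0\le U(I)-U(I^k)\le t_*\doteq128\,C_1/\rho^2,\qquad k=1,\ldots,4.
\]
With $D_I\doteq U(I^3)-U(I^1)$, we conclude that
\begin{equation}\label{eq:tight}
\big\langle\mathbf 1_{\{|D_I|\le t_*\}}\big\rangle\ge\rho/4-o(1).
\end{equation}

\emph{Step 4: resampling one charge.} Let $\xi(w)\doteq w/(1+w)$ and
\[
s_i\doteq\xi(w_i)-\EQ[\xi(w_i)\mid w_k,\ k\ne i],\qquad 1\le i\le N,
\]
so that $|s_i|\le1$. By \eqref{eq:g} we can fix $\eta\in(0,1)$ such that the real interval $\Lambda\doteq[\eta,1/\eta]$ satisfies $\QQ_n(w_i\notin\Lambda)\le\rho^2/16$ for all $i$ and $n$. Since $w_0$ is not constant, we may also require that the interior of $\Lambda$ contain two distinct points of the support of its law.

Fix a block $I$, put $m\doteq|I|/4$, and let $i\in I^2\cup I^3$. The weight $Y_b$ depends only on $w_1,\ldots,w_{b-1}$. Thus $U(I^1)$ does not depend on $w_i$. On the other hand, $\te{U(I^3)}$ is a polynomial in the weights, affine in each of them, with non-negative coefficients. By the definition of a dense point, each of its monomials contains at least $\rho m-1$ weights indexed by $I^2\cup I^3$. Hence the quantities $p_i\doteq w_i\,\partial U(I^3)/\partial w_i$ satisfy
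\begin{equation}\label{eq:p}
0\le p_i\le1,\qquad\sum_{i\in I^2\cup I^3}p_i\ge\rho m-1.
\end{equation}

Let $w_i'$ be a conditionally independent copy of $w_i$ under $\QQ_n$, given the other weights. Replacing $w_i$ by $w_i'$ changes $D_I$ to
\[
D_I'=D_I+\log\big(1+p_i(w_i'/w_i-1)\big).
\]
The two-copy formula for a conditional covariance reads
\[
\EQ[s_i\tanh D_I]=\tfrac12\,\EQ\big[(\xi(w_i')-\xi(w_i))(\tanh D_I'-\tanh D_I)\big],
\]
and the integrand on the right is non-negative.

By the choice of $\Lambda$ and the lower bound in \eqref{eq:g}, there is $c_1>0$ such that, given all the original weights, the event
\[
\{w_i'\in\Lambda,\ |\log(w_i'/w_i)|\ge c_1\}
\]
has probability at least $c_1$. Suppose that this event occurs, that $w_i\in\Lambda$, and that $|D_I|\le t_*$. Then $|\xi(w_i')-\xi(w_i)|\ge c$ and $cp_i\le|D_I'-D_I|\le2\log(1/\eta)$, so the integrand is at least $cp_i$. Hence, for a constant $c_2>0$,
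\[
\EQ[s_i\tanh D_I]\ge c_2\,\EQ\big[p_i\mathbf 1_{\{|D_I|\le t_*,\ w_i\in\Lambda\}}\big],\qquad i\in I^2\cup I^3.
\]

For $i\in I^4$ the variable $D_I$ does not depend on $w_i$, so $\EQ[s_i\tanh D_I]=0$. Summing over $i$, using \eqref{eq:p} and dividing by $m$, we obtain
\[
\EQ\big[\big(s(I^2)+s(I^3)-2s(I^4)\big)\tanh D_I\big]\ge c_2\Big(\rho\,\QQ_n(|D_I|\le t_*)-\frac1m-\frac{\rho^2}8\Big).
\]
By the Cauchy--Schwarz inequality, $(s(I^2)+s(I^3)-2s(I^4))^2\le24\,v_s(I)$. Average over $j$ and $I$, and use \eqref{eq:bessel}, \eqref{eq:tight} and $\langle1/m\rangle\le2/J$. Letting $n\to\infty$ gives
\[
\sqrt{24/J}\ \ge\ c_2\big(\rho^2/8-2/J\big).
\]
Neither $c_2$ nor $\rho$ depends on $J$, so this is false for large $J$. Hence $\mu(q')\ne\mu(q)$, and the non-decreasing function $\mu(\cdot)$ is strictly increasing.
\end{proof}

\end{document}
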